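# Bijective proofs of the Bender–Knuth and MacMahon formulas and of symplectic and orthogonal hook-content formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krattenthaler proved Stanley's hook-content formula by sorting freely chosen fillings with a modified jeu de taquin. We show that a similar one-row slide can be reflected at a free boundary and carried along a wall. This gives weight-preserving bijective proofs of the Bender–Knuth and MacMahon formulas for symmetric plane partitions in a box. It also gives bijective proofs of the product formulas for symplectic and orthogonal tableaux of every shape. The bijections use neither signs nor the involution principle, and they run in polynomial time.

## 1. Introduction

Let $\mathrm{SPP}(n,m)$ be the set of symmetric $n\times n$ matrices $\pi$ with entries in $\{0,\dots,m\}$ and weakly decreasing rows and columns. Put $|\pi|=\sum_{i,j}\pi_{ij}$ and $\|\pi\|=\sum_{i\le j}\pi_{ij}$. Bender and Knuth [3] and MacMahon, respectively, conjectured that

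$$\sum_{\pi} q^{\|\pi\|}=\prod_{1\le i\le j\le n}\frac{1-q^{m+i+j-1}}{1-q^{i+j-1}},\tag{1}$$

$$\sum_{\pi} p^{|\pi|}=\prod_{i=1}^n\frac{1-p^{m+2i-1}}{1-p^{2i-1}}\prod_{1\le i<j\le n}\frac{1-p^{2(m+i+j-1)}}{1-p^{2(i+j-1)}}.\tag{2}$$

We solve the problem of proving these formulas, and their analogues for symplectic and orthogonal tableaux, by explicit bijections.

### Previous results

Non-bijective proofs of one or both formulas were given by Andrews [1, 2], Gordon [11], Macdonald [18], Proctor [20] and Fischer [9], among others. Product formulas for symplectic and orthogonal tableaux follow from Weyl's character formula; see El Samra–King [7], Koike [14] and Campbell–Stokke [6].

The closest bijective results are the following.

* For ordinary semistandard tableaux, and hence boxed plane partitions without symmetry, Remmel and Whitney [22] gave a bijection using the involution principle. Krattenthaler [16] gave a direct one, building on Novelli–Pak–Stoyanovskii [19].
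* For symmetric plane partitions, bijections are known when the entries are unbounded [3, 23]. Fischer [8] treated standard shifted tableaux.
* Sheats [24] and Inoue [12] constructed bijections between certain bounded families of symmetric and staircase plane partitions. These prove that two families are equinumerous but do not evaluate either count.

To my knowledge, no direct bijective proof of (1), of (2), or of the symplectic or orthogonal formulas was known, even for the unweighted counts. The enumerations are classical. The new results are the three bijections below.

### Results

Write $I(s)=\{0,1,\dots,s-1\}$.

**Theorem 1.** There is an explicit bijection

$$\prod_{i=1}^n\prod_{j=0}^{m-1}I(2i+j)\longrightarrow \mathrm{SPP}(n,m)\times\prod_{i=1}^n\prod_{j=0}^{m-1}I(i+j),\qquad C\mapsto(\pi,H),$$

such that $\sum C_{ij}=\|\pi\|+\sum H_{ij}$. It and its inverse take $O(n^2m)$ arithmetic operations.

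This proves (1), because

$$\prod_{j=0}^{m-1}\frac{1-q^{2i+j}}{1-q^{i+j}}=\prod_{s=i}^{2i-1}\frac{1-q^{m+s}}{1-q^s}.$$

Next let $K\ge1$, $n=\lceil K/2\rceil$ and $\kappa\in\{0,1\}$, and let $\lambda$ be a partition with at most $n$ rows. Let $\mathcal T^\kappa_K(\lambda)$ be the set of semistandard tableaux $T$ of shape $\lambda$ with entries in $\{1,\dots,K\}$ and $T(i,1)\ge 2i-1$ for every row $i$. When $\kappa=1$, each entry $T(i,1)$ equal to $2i-1$ may also be *marked*. Define

$$w(T)=\sum_{i=1}^n (K+1-2i)\bigl(\#\{\text{entries }2i\}-\#\{\text{unmarked entries }2i-1\}\bigr).$$

These tableaux have the following interpretations, which the proofs do not use.

| | $K=2n$ | $K=2n-1$ |
|---|---|---|
| $\kappa=0$ | $Sp(2n)$, King [13] | odd symplectic tableaux, Proctor [21] |
| $\kappa=1$ | $SO(2n+1)$, Koike–Terada [15] | $O(2n)$, by branching to $SO(2n-1)$ |

For the three classical groups, $\sum_T p^{w(T)}$ is the principal specialization of the irreducible character indexed by $\lambda$.

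For a cell $(i,j)\in\lambda$ put

$$h_{ij}=\lambda_i+\lambda_j'-i-j+1,\qquad g_{ij}=K+1-\kappa+\lambda_i-\lambda'_j+j-i.$$

Define the sets of *hook tabloids* and *content tabloids* by

$$\mathcal H=\prod_{(i,j)\in\lambda}I(h_{ij})\times I(g_{ij}),\qquad \mathcal C=\prod_{(i,j)\in\lambda}I(K+2j-2i)\times I(K+2j-2i+1).$$

There is one exception. If $\kappa=1$, the second factor of $\mathcal C$ in the last cell of row $i$ is replaced by the disjoint union $I(\lambda_i)\sqcup I(K+1-2i+\lambda_i)$.

The *value* of $e\in I(s)$ is $2e-s+1$, and the weight $w$ of a tabloid is the sum of the values of its entries. Thus $I(s)$ has generating function

$$\langle s\rangle=\frac{p^s-p^{-s}}{p-p^{-1}}.$$

**Theorem 2.** There is an explicit bijection $\mathcal C\to\mathcal T_K^\kappa(\lambda)\times\mathcal H$, $C\mapsto(T,H)$, with $w(C)=w(T)+w(H)$. It and its inverse take $O(K|\lambda|)$ arithmetic operations.

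For $\kappa=0$ this proves the hook-content formula

$$\sum_T p^{w(T)}=\prod_{(i,j)\in\lambda}\frac{\langle K+2j-2i\rangle\langle K+2j-2i+1\rangle}{\langle h_{ij}\rangle\langle g_{ij}\rangle}.\tag{3}$$

For $\kappa=1$, the last numerator factor of row $i$ becomes $\langle\lambda_i\rangle+\langle K+1-2i+\lambda_i\rangle$. This form of the product has two factors per cell in both numerator and denominator, whereas the dimension formulas of [7] have one.

**Theorem 3.** Let $m=2k+1-\kappa$ with $\kappa\in\{0,1\}$, and form $\mathcal C,\mathcal H$ for $K=2n$ and $\lambda=(k^n)$. There is an explicit polynomial-time bijection

$$\mathcal C\times I(2-\kappa)^n\longrightarrow \mathrm{SPP}(n,m)\times\mathcal H,\qquad (C,u)\mapsto(\pi,H),$$

with

$$kn^2+w(C)+\sum_i(2n+1-2i)u_i=|\pi|+w(H).$$

It proves (2).

Each bijection is also an exact sampler: choose the input entries independently and uniformly, apply the map, and discard $H$.

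### Method

The idea taken from [16] is to choose entries freely in position-dependent ranges and then sort them so that the leftover information forms a hook tabloid. Our slide resembles the one in [16]: a moved entry changes by one for each cell it travels.

We apply such a slide inside one time slice of a family of non-intersecting paths. The new point is that the same slide also handles a free end (Lemma 6) and a wall (Lemma 7).

The decomposition into blocks below is that of the Bender–Knuth involutions [3]. After summing over labels, Lemma 5 is the kind of commutation relation that underlies Borodin–Gorin shuffling [5]. Sending a step to the boundary and back imitates reflection-equation arguments [25]. Sections 2–5 are self-contained, and Section 6 uses two standard forms of RSK.

## 2. The slide

Fix $k\ge1$. For integers $\alpha,\beta\ge0$, let $S(\alpha,\beta)$ be the set of fillings of a row of cells $0,1,\dots,k$ such that:

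* one cell $z$ is a hole;
* each cell $i<z$ has an entry $e_i\in I(\alpha+i)$;
* each cell $i>z$ has an entry $e_i\in I(\beta+i)$.

Suppose $\beta\ge\alpha$, and call an entry *large* if $e_i\ge\alpha+i$. Define a map $\Phi^+$ on $S(\beta,\alpha)$ by the following modified jeu de taquin.

> While there is a large entry to the left of the hole, move the nearest one into the hole, adding $1$ to it for each cell it travels.

**Lemma 4.** The map $\Phi^+:S(\beta,\alpha)\to S(\alpha,\beta)$ is a bijection that preserves $z+\sum e_i$. Moreover:

(a) the output has its hole in cell $0$ if and only if cell $0$ of the input holds the hole or a large entry;

(b) the input has its hole in cell $k$ if and only if cell $k$ of the output holds the hole or a large entry.

*Proof.* Consider all fillings with one hole and $e_i\in I(\beta+i)$. Let $Z$ be the set of cells that hold the hole or a large entry. Such a filling lies in $S(\beta,\alpha)$ exactly when $z=\max Z$, and in $S(\alpha,\beta)$ exactly when $z=\min Z$.

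The slide preserves $Z$, the entries outside $Z$, and the left-to-right sequence of excesses $e_i-\alpha-i\in I(\beta-\alpha)$ of the large entries. These data determine exactly one element of each set. This proves bijectivity, (a) and (b). Each move increases an entry by the amount by which it decreases $z$. ∎

For $\beta<\alpha$, define $\Phi^+:S(\beta,\alpha)\to S(\alpha,\beta)$ to be the inverse slide.

Let $\Phi^-$ be $\Phi^+$ preceded and followed by complementing every entry in its range, that is, $e\mapsto s-1-e$ on $I(s)$. For $\beta\ge\alpha$, statements (a) and (b) hold for $\Phi^-$ with "large" replaced by "less than $\beta-\alpha$".

Let $V$ be the sum of the values of a filling in $S(\beta,\alpha)$. The sizes of its ranges add up to $z\beta+(k-z)\alpha+\binom{k+1}2-z$. Hence

$$V+(1+\beta-\alpha)\Bigl(z-\frac k2\Bigr)=2\Bigl(z+\sum e_i\Bigr)-\frac{k(\alpha+\beta+k)}2 .$$

The right side is symmetric in $\alpha$ and $\beta$, and complementing negates $V$. So for $\sigma=\pm1$, with primes denoting the output of $\Phi^\sigma$,

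$$V+\sigma(1+\beta-\alpha)\Bigl(z-\frac k2\Bigr)=V'+\sigma(1+\alpha-\beta)\Bigl(z'-\frac k2\Bigr).\tag{4}$$

## 3. Labelled steps

Consider walkers at integer positions $x_1<\dots<x_m$ of equal parity. In a *step*, each walker moves from $x$ to $x+d$ with $d=\pm1$, and the positions remain distinct. A *plain* step, denoted $E$, carries no further data.

Fix an integer $N$. For $\varepsilon=\pm1$ and $\tau\in\mathbb Z$, a step of type $L^\varepsilon_\tau$ is one in which the walker moving from $x$ to $x+d$ carries a label in

$$I\left(\frac{N+\varepsilon(x+\tau d)}2\right).$$

These sizes will always be nonnegative integers. A move whose label set is empty cannot occur. Sequences of steps are written in time order.

We sometimes assign a number $\xi$, called its *rate*, to each step. The *weight* of a configuration is then the sum of the values of all labels, plus the sum over all steps of $\xi\sum_j d_j$.

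**Lemma 5 (exchange).** Fix the initial and final positions for two consecutive steps. Suppose that $N+x+\tau$ is odd and $N+\varepsilon x\ge1+|\tau|$ for every initial position $x$. For each $\sigma=\pm1$ there is a bijection

$$(E,L^\varepsilon_\tau)\longrightarrow(L^\varepsilon_{\tau+1},E)$$

with the following properties.

(i) If $\varepsilon=\sigma=1$, it preserves the sum of the labels plus the number of down moves in the first step.

(ii) Put $\theta=\varepsilon\sigma$. Suppose the input has rates $(\xi,\eta)$ with $\eta-\xi=\theta(\tau+1)/2$, and give the output the rates $(\eta-\theta/2,\ \xi+\theta/2)$. Then the bijection preserves weight.

*Proof.* Let $\varepsilon=1$. A walker that starts at $x$ and moves twice in direction $d$ has label set $I((N+x+(\tau+1)d)/2)$ on both sides. We keep its path and its label.

All other walkers return to their initial positions. Divide them into *blocks*, meaning maximal runs of initial positions $x,x+2,\dots,x+2k-2$.

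Two walkers can meet at the middle time only if they start at some $y$ and $y+2$ and pass through $y+1$. Their final positions must then be $y$ and $y+2$, so they belong to the same block. Hence different blocks are independent. Within a block, the lowest $z$ walkers go down and then up, and the others go up and then down, for some $0\le z\le k$.

Write the labels of a block, from the lowest walker to the highest, in the cells of $\{0,\dots,k\}\setminus\{z\}$. Put

$$\alpha=\frac{N+x-1-\tau}2\ge0,\qquad \beta=\alpha+\tau\ge0 .$$

The walker starting at $x+2i$ has the following label sizes.

| path | cell | in $(E,L^+_\tau)$ | in $(L^+_{\tau+1},E)$ |
|---|---|---|---|
| down, up | $i$ | $\beta+i$ | $\alpha+i$ |
| up, down | $i+1$ | $\alpha+i+1$ | $\beta+i+1$ |

So the configurations of the block form $S(\beta,\alpha)$ on the left and $S(\alpha,\beta)$ on the right. Apply $\Phi^\sigma$ to every block. Lemma 4 gives (i).

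For (ii), the sum of the two rates is unchanged, so walkers outside the blocks keep their weight. The moves of a block contribute $(\eta-\xi)(2z-k)=\sigma(1+\tau)(z-k/2)$ before the exchange and $\sigma(1-\tau)(z'-k/2)$ after it. Now apply (4).

For $\varepsilon=-1$, negate all positions and rates and use the case just proved. ∎

**Lemma 6 (free end).** Fix the initial positions of a single step and leave its final positions free. Suppose that $N+x+\tau$ is even and $N+x\ge\max(\tau,2-\tau)$ for every initial position $x$. There is a bijection $L^+_\tau\to L^+_{2-\tau}$ that preserves the sum of the labels plus the number of down moves.

*Proof.* Divide all the walkers into maximal runs $x,x+2,\dots,x+2k-2$. The runs are independent. In each, the lowest $z$ walkers move down and the rest move up.

Put $\alpha=(N+x-\tau)/2$ and $\beta=(N+x+\tau-2)/2$. The walker at $x+2i$ has label size $\alpha+i$ if it moves down, and $\beta+i+1$ if it moves up. So the configurations of the run form $S(\alpha,\beta)$. Replacing $\tau$ by $2-\tau$ interchanges $\alpha$ and $\beta$. Apply $\Phi^+$. ∎

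Each of these maps takes $O(m)$ arithmetic operations.

## 4. Proof of Theorem 1

For $\pi\in\mathrm{SPP}(n,m)$ and $0\le s\le n$, let

$$\mu^s=(\pi_{1,n-s+1},\pi_{2,n-s+2},\dots,\pi_{s,n}).$$

Write $\mu\prec\nu$ if $\nu/\mu$ is a horizontal strip. Then $\pi$ corresponds bijectively to a chain $\varnothing=\mu^0\prec\dots\prec\mu^n$ of partitions with at most $m$ columns.

Let $D_j(s)$ be the length of column $j$ of $\mu^s$. Place walker $j$ at $2j-2+s-2D_j(s)$ at time $s$. This identifies $\mathrm{SPP}(n,m)$ with the set $F_n$ of sequences of $n$ plain steps that start at $0,2,\dots,2m-2$ and have free final positions.

Here $D_j(s)$ counts the down moves of walker $j$ up to time $s$. The statistic $\|\pi\|$ becomes the *area* $\sum_{j,s}D_j(s)$.

By induction on $n$, it suffices to construct a bijection

$$F_{n-1}\times\prod_{j=0}^{m-1}I(2n+j)\longrightarrow F_n\times\prod_{j=0}^{m-1}I(n+j)\tag{5}$$

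that preserves the area plus the sum of the labels. Take $N=2n$.

Suppose the first step has type $L^+_{2n}$. The walker at $0$ cannot move down, because its label set would be empty. So every walker moves up, and the walker at $2j$ carries a label in $I(2n+j)$. Thus the left side of (5) is the set of $n$-step configurations of type $(L^+_{2n},E,\dots,E)$, with the same area.

If instead the first step has type $L^+_0$, the walker at $2j$ carries a label in $I(n+j)$ whichever way it moves. Thus the right side of (5) is the set of configurations of type $(L^+_0,E,\dots,E)$.

We connect the two by sending the labelled step to the free end and back:

$$(L^+_{2n},E,\dots,E)\to(E,\dots,E,L^+_{n+1})\to(E,\dots,E,L^+_{1-n})\to(L^+_0,E,\dots,E).$$

The first arrow consists of $n-1$ inverse exchanges, the second is Lemma 6, and the third consists of $n-1$ exchanges. We take $\sigma=1$ throughout.

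At time $s$ every position satisfies $N+x\ge2n-s$. An exchange starting at time $s\le n-2$ has $\tau=2n-s-1$ or $\tau=-s-1$, so Lemma 5 applies. At time $n-1$ we have $N+x\ge n+1$, so Lemma 6 applies.

Each operation changes positions at one time only. By Lemmas 5(i) and 6, it preserves the area plus the sum of the labels. This proves (5). One round costs $O(nm)$ operations, and there are $n$ rounds. ∎

**Example.** Let $n=m=2$, and let $C$ have rows $(1,0)$ and $(3,2)$. The first round gives the moves (down, up) and the labels $(0,0)$.

The second round starts with the paths $0,1,0$ and $2,3,4$, labelled $3$ and $2$. The inverse exchange turns the first path into $0,-1,0$ with label $2$. The free end turns it into $0,-1,-2$ with label $1$. Nothing else changes.

So $\pi$ is the all-ones matrix and $H$ has rows $(0,0)$ and $(1,2)$. The weight identity reads $6=3+3$.

## 5. Proof of Theorem 2

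### 5.1. Tableaux as layers

The empty shape is trivial, so let $m=\lambda_1\ge1$. Walker $j$ starts at $2j-\kappa$ and takes $2n$ steps, moving down exactly at the times listed in column $j$ of $T$.

Semistandardness says that the walkers never meet. The conditions $T(i,1)\ge2i-1$ say that they stay at or above the level

$$f=1-\kappa .$$

The lowest walker is at $f$ at time $2i-1$ exactly when $T(i,1)=2i-1$.

A *layer* is a pair of consecutive steps whose initial and final positions lie in $\{f+1,f+3,\dots\}$. When $\kappa=1$, a path $1,0,1$ in a layer may be replaced by a *flipped* path. Flipped paths will represent marks.

We draw a flipped path in one of two ways:

* in *entry form*, as $-1,0,1$;
* in *exit form*, as $1,0,-1$.

Labels and weights are computed from the path as drawn. When we prescribe endpoints or concatenate layers, the endpoint $-1$ counts as $1$.

For $r\in\{\frac12,1,\frac32,\dots\}$, define two types of layer:

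$$P_r=(E,E)\ \text{ with rates }\ (r-\tfrac12,\ \tfrac12-r),\qquad W_r=(L^-_{2r},L^+_{2r-1})\ \text{ with rates }\ (0,0).$$

We may pass freely between the two forms of a flipped path. In $P_r$ it has weight $0$ in either form. In $W_r$ its two label sizes are $(N-2r+1)/2$ and $(N+2r-1)/2$ in entry form, and they occur in the opposite order in exit form. We change form by swapping the two labels, which preserves weight.

A tableau $T$ is now a sequence of $n$ layers

$$P_{K/2},\ P_{K/2-1},\ \dots,\ P_{r_0},\tag{6}$$

where $r_0=1$ for even $K$ and $r_0=\frac12$ for odd $K$. The weight of this sequence is $w(T)$. The shape prescribes the positions at time $K$ to be

$$y_j=2j-\kappa+K-2\lambda'_j .$$

For odd $K$, it also prescribes the final positions to be $y_j+1$.

### 5.2. Moving a labelled layer along the wall

**Lemma 7.** Fix the initial and final positions for two consecutive layers. Suppose that $N-2r\equiv\kappa\pmod2$ and that all initial positions are at most $N-2r-2$. There is a weight-preserving bijection

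$$(P_{r+1},W_r)\longrightarrow(W_{r+1},P_r).$$

If $r=\frac12$, it preserves the positions after the third step.

*Proof.* Number the times $0,\dots,4$. Draw the first layer in entry form and the second in exit form.

Call a four-step configuration *admissible* if its positions at times $1$ and $3$ are at least $f$ and it has the prescribed endpoints. As above, when $\kappa=1$ an endpoint $1$ may be drawn as $-1$.

Say that the configuration *dips* if the lowest walker is at $f-1$ at time $2$. That walker is then at $f$ at times $1$ and $3$. Pairs of layers are exactly the admissible configurations that do not dip.

Define four sets of admissible configurations.

| | steps | rates | condition |
|---|---|---|---|
| $X_0$ | $E,\ E,\ L^-_{2r},\ L^+_{2r-1}$ | $r+\frac12,\ -r-\frac12,\ 0,\ 0$ | no dip |
| $X_1$ | $E,\ L^-_{2r+1},\ E,\ L^+_{2r-1}$ | $r+\frac12,\ -\frac12,\ -r,\ 0$ | a dipping walker has $L^-$-label $<2r$ |
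| $X_2$ | $L^-_{2r+2},\ E,\ L^+_{2r},\ E$ | $0,\ r,\ -\frac12,\ \frac12-r$ | a dipping walker has $L^+$-label $<2r$ |
| $X_3$ | $L^-_{2r+2},\ L^+_{2r+1},\ E,\ E$ | $0,\ 0,\ r-\frac12,\ \frac12-r$ | no dip |

We construct weight-preserving bijections $X_0\to X_1\to X_2\to X_3$.

Positions at time $t$ lie between $-1$ and $N-2r-2+t$, and $N\ge2r+3$. Hence every exchange below satisfies the hypothesis of Lemma 5. The rates in the table are those required by Lemma 5(ii) for the stated values of $\sigma$.

**From $X_0$ to $X_1$.** Exchange steps 2 and 3 with $\sigma=-1$.

A dip can occur only in the block containing a walker that is at $f$ at both times $1$ and $3$. Since $\varepsilon=-1$, this block is read from top to bottom. The walker therefore dips exactly when the hole is not in cell $k$, and its label then occupies cell $k$.

Here $\beta-\alpha=2r$. By Lemma 4(b) for $\Phi^-$, the input does not dip if and only if the output either does not dip or dips with label less than $2r$. So the image of $X_0$ is exactly $X_1$.

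**From $X_2$ to $X_3$.** Exchange steps 2 and 3 with $\sigma=-1$.

Now the block is read from bottom to top. The walker dips exactly when the hole is not in cell $0$, and its label then occupies cell $0$. Again $\beta-\alpha=2r$. By Lemma 4(a) for $\Phi^-$, the preimage of $X_3$ is exactly $X_2$.

**From $X_1$ to $X_2$.** This map preserves the positions at time $2$.

If there is no dip, exchange steps 1 and 2, and also steps 3 and 4, both with $\sigma=1$. The positions at time $2$ are at least $f+1$, so admissibility is automatic on both sides.

Suppose there is a dip. The other walkers have endpoints at least $f+3$, so they are automatically at least $f+2$ at times $1$ and $3$. Apply the same two exchanges to these $m-1$ walkers alone. It remains to treat the dipping walker.

Keep its restricted label, which lies in $I(2r)$. The size of the full range of that label changes from $(N-f+2r+1)/2$ to $(N+f+2r-1)/2$, so its value increases by $\kappa$. The contribution of the walker's second and third moves changes from $\frac12-r$ to $-\frac12-r$. These changes total $\kappa-1$. What remains is the walker's first move, its last move and its other label.

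*Case $\kappa=0$.* The path is $2,1,0,1,2$. The other label has size $(N+2r)/2$ on both sides, and we keep it. The contribution of the first and last moves changes from $-r-\frac12$ to $\frac12-r$. So the total weight is unchanged.

*Case $\kappa=1$.* The directions $a,b\in\{\pm1\}$ of the first and last moves are both free. Put $\rho=r+\frac12$ and $\rho'=r-\frac12$. Let $v$ be the combined weight of these two moves and the other label. We must preserve $v$.

Write $(\!(s,t)\!)=\{s+1,s+3,\dots,t-1\}$. In $X_1$ with directions $(a,b)$, the moves contribute $a\rho$ and the label has size $N/2+b\rho'$. So $v$ runs once through

$$A_{a,b}=(\!(-N/2+a\rho-b\rho',\ \ N/2+a\rho+b\rho')\!).$$

In $X_2$ with directions $(-a,-b)$, the moves contribute $b\rho'$ and the label has size $N/2+a\rho$. So $v$ runs once through

$$B_{a,b}=(\!(-N/2-a\rho+b\rho',\ \ N/2+a\rho+b\rho')\!).$$

The progressions $B_{a,b}$ and $B_{-a,-b}$ arise from $A_{a,b}$ and $A_{-a,-b}$ by swapping their lower ends. Those ends differ by $2$ or $4r$, both of which are even, and all four progressions are nonempty. Hence each $v$ lies in as many of these two $B$'s as of these two $A$'s.

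The following rule is therefore a bijection. Given $v\in A_{a,b}$, reverse both directions if $v\in B_{a,b}$, and keep both directions otherwise. Then take the unique label that gives weight $v$.

**The case $r=\frac12$.** Only the exchange of steps 3 and 4 can alter positions at time $3$. For $r=\frac12$ this exchange has $\tau=0$. Then $\alpha=\beta$, and the slide is the identity. ∎

### 5.3. Removing the first row

Take $N=2m-\kappa+K$. Then

$$\frac{N-y_j}2=h_{1j},\qquad \frac{N+y_j}2=g_{1j}.$$

Start with a tableau, written as in (6), and the first row of a hook tabloid. That row consists of labels $a_j\in I(h_{1j})$ and $b_j\in I(g_{1j})$ for $1\le j\le m$. We perform three reversible, weight-preserving operations.

**First, turn the last layer into $W_{r_0}$.**

If $K$ is even, draw the last layer in entry form. Attach the $a_j$ to its second step, which thereby has type $L^-_1$. Exchange the two steps with $\sigma=1$. This gives $(L^-_2,E)$, and the rates $(\frac12,-\frac12)$ become $(0,0)$. Attach the $b_j$ to the new second step, which thereby has type $L^+_1$. The result is a layer $W_1$.

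If $K$ is odd, draw the last layer in exit form. Its rates are already $(0,0)$, and its middle positions are the $y_j$. Attach the $a_j$ to its first step and the $b_j$ to its second. The result is $(L^-_1,L^+_0)=W_{1/2}$.

**Second, apply Lemma 7 a total of $n-1$ times.**

The layer $P_{r+1}$ starts at time $K-2r-2$. At that time every position is at most $2m-\kappa+K-2r-2=N-2r-2$, so the lemma applies. We obtain

$$W_{K/2},\ P_{K/2-1},\ \dots,\ P_{r_0}.$$

The positions at time $K$ are still the $y_j$. For odd $K$, this uses the last assertion of Lemma 7.

**Third, remove the first layer.**

In the step $L^-_K$, the top walker starts at $N-K$, so its label set for an up move is empty. It must move down, and this forces every walker down. The final positions of the layer are distinct elements of $\{f+1,f+3,\dots\}$, so every walker returns to its initial position. When $\kappa=1$, the lowest path may be flipped.

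In exit form, walker $j$ has label sizes

$$K+m-j\qquad\text{and}\qquad K+m+j-1-\kappa .$$

For a flipped lowest walker, the second size is $m$ instead.

For $\kappa=0$, the layer is therefore an element of $\prod_{s=K}^{K+2m-1}I(s)$. For $\kappa=1$, it is an element of

$$\prod_{s=K}^{K+2m-2}I(s)\times\bigl(I(m)\sqcup I(K+m-1)\bigr).$$

In both cases this is exactly the first row of a content tabloid. Its weight is correct because both rates are $0$.

The remaining layers start from the original initial positions, and walker $j$ makes $\lambda'_j-1$ down moves in them, a flipped path counting as $1,0,1$. Walkers with no down moves lie above the others, have weight $0$ and impose no condition. Deleting them leaves an arbitrary tableau in $\mathcal T^\kappa_{K-2}(\lambda_2,\lambda_3,\dots)$. If $n=1$, it leaves the empty tableau.

Deleting the first row of $\lambda$ and replacing $K$ by $K-2$ does not change the factors of $\mathcal H$ and $\mathcal C$ attached to the other cells. Induction on the number of rows now gives a weight-preserving bijection $\mathcal T^\kappa_K(\lambda)\times\mathcal H\to\mathcal C$. Row $i$ costs $O(K\lambda_i)$ operations in either direction. ∎

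## 6. Proof of Theorem 3

We convert symmetric plane partitions into rectangular tableaux and apply Theorem 2. The conversion is not claimed as new. It is essentially the argument of Bisi and Zygouras [4], and we include it to track the weight.

A *path* in a matrix moves one cell down or one cell left at a time. We use two standard polynomial-time bijections.

**(B) The symmetric Burge correspondence** [10, Appendix A.4.1]. Semistandard tableaux with entries at most $n$ correspond to symmetric $n\times n$ matrices of nonnegative integers. The number of entries $i$ is the $i$th row sum. The number of columns of the tableau is the largest sum along a path from $(1,n)$ to $(n,1)$.

**(G) RSK for a staircase** [17, Section 4.1]. Nonnegative integer arrays $(b_{ij})_{1\le i\le j\le n}$ correspond to sequences of partitions

$$\varnothing=\nu^0\prec\nu^1\succ\nu^2\prec\dots\succ\nu^{2n}=\varnothing .$$

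Under this correspondence,

$$|\nu^{2i-1}|-|\nu^{2i-2}|=\sum_{j\ge i}b_{ij},\qquad |\nu^{2i-1}|-|\nu^{2i}|=\sum_{j\le i}b_{ji},$$

and $\nu^{2i-1}_1$ is the largest sum along a path from $(1,n)$ to $(i,i)$.

### The conversion

Let $\pi\in\mathrm{SPP}(n,m)$. Its chain $(\mu^s)$ from Section 4 is a semistandard tableau with at most $m$ columns. If $c_i=|\mu^i|-|\mu^{i-1}|$, then

$$|\pi|=|\mu^n|+2\sum_{s<n}|\mu^s|=\sum_i(2n+1-2i)c_i .$$

Let $(a_{ij})$ be the matrix given by (B). Put $b_{ij}=a_{ij}$ for $i<j$, and write $a_{ii}=2b_{ii}+\delta_i$ with $\delta_i\in\{0,1\}$. Apply (G) to $(b_{ij})$.

A path from $(1,n)$ to $(n,1)$ meets the diagonal exactly once, and its two halves can be optimized independently. By symmetry, the bound on the number of columns is equivalent to

$$2\nu_1^{2i-1}+\delta_i\le m\qquad(1\le i\le n).$$

Thus every $\nu^s$ has at most $k$ columns. For $m=2k+1$, the $\delta_i$ are unrestricted. For $m=2k$, the choice $\delta_i=1$ is allowed exactly when $\nu_1^{2i-1}<k$.

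For $1\le j\le k$, place walker $j$ at time $s$ at

$$2j-\kappa+2(\nu^s)'_{k+1-j}-(s\bmod 2).$$

This is a bijection from the sequences $(\nu^s)$ with at most $k$ columns to the unmarked families of Section 5.1 for $K=2n$ and $\lambda=(k^n)$.

The lowest walker is at $f$ at time $2i-1$ exactly when $\nu_1^{2i-1}<k$. So for $\kappa=1$ we record $\delta_i=1$ by marking $T(i,1)$, and set $u=0$. For $\kappa=0$ we set $u=\delta$.

By (G),

$$c_i=k-\#\{\text{entries }2i-1\}+\#\{\text{entries }2i\}+\delta_i .$$

We have therefore constructed a bijection $\mathrm{SPP}(n,m)\to\mathcal T^\kappa_{2n}(k^n)\times I(2-\kappa)^n$ with

$$|\pi|=kn^2+w(T)+\sum_i(2n+1-2i)u_i .$$

Composing with Theorem 2 gives the bijection of Theorem 3.

### The product

It remains to read off (2). Use the notation $\langle s\rangle$ for half-integers as well, so that

$$\langle s+t\rangle+\langle s-t\rangle=\langle s\rangle(p^t+p^{-t}),\qquad \langle 2t\rangle=\langle t\rangle(p^t+p^{-t}).$$

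Consider row $i=n+1-r$ of $(k^n)$. The sizes $h_{ij}$ are $r,\dots,r+k-1$. The sizes $g_{ij}$ are $r+k+1-\kappa,\dots,r+2k-\kappa$. The content sizes are $2r,\dots,2r+2k-1$, with the last one modified when $\kappa=1$.

After cancellation, this row contributes to (3) the factor

$$\frac{Y_r}{\langle 2r-1\rangle}\prod_{s=r}^{2r-2}\frac{\langle m+s\rangle}{\langle s\rangle},\qquad Y_r=\begin{cases}\langle k+r\rangle,&\kappa=0,\\ \langle k\rangle+\langle k+2r-1\rangle,&\kappa=1.\end{cases}$$

This expression equals $1$ when $k=0$, as it should. For $\kappa=0$, the bit $u_i$ contributes the further factor $1+p^{2r-1}$. In both cases the total contribution is, up to a power of $p$,

$$\frac{\langle (m+2r-1)/2\rangle}{\langle (2r-1)/2\rangle}\prod_{s=r}^{2r-2}\frac{\langle m+s\rangle}{\langle s\rangle}.$$

The product over $r=1,\dots,n$ is the right side of (2), up to a power of $p$. Both sides of (2) have constant term $1$, so they are equal. ∎
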